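# Locality of the effective action in the internal space renormalization group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The functional Callan-Symanzik equation is solved in practice by the gradient expansion, which presupposes an almost local effective action. This property is proved here for lattice scalar models at arbitrary coupling. For convex potentials the self-energy is bounded point by point by the one-loop graph in any background, and by the two-loop graph in the symmetric vacuum, with optimal constants. The gradient expansion of the inverse propagator therefore converges up to the two-particle, respectively three-particle, threshold of the cutoff mass, with an explicit error at each order. The expansions of all higher vertices converge too. For the double well, convergence holds down to the critical point, with a radius at least the physical mass.

## I. Introduction

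An exact renormalization group equation becomes a method of calculation only after a truncation. The usual one, the gradient expansion, assumes that the one-particle irreducible (1PI) vertices of the exact solution are short ranged.

Alexandre and Polonyi [1] ordered the fluctuations by their amplitude instead of their wavelength. They obtained exact evolution equations in the mass and in $\hbar$, and projected the former onto the second order of the gradient expansion. They argued that a cutoff on the amplitude induces a length scale in space-time, which makes this expansion legitimate. The range of the vertices and the size of the neglected terms were not estimated.

We give both estimates, without a small parameter. The central result is an inequality for the exact self-energy $\Sigma$. For the interaction $g\varphi^4/4!$ at vanishing background it reads

$$|\Sigma_{xy}|\le \frac{g^2}{6}\,C_{xy}^3\qquad\text{for every }g\ge0,$$

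where $C$ is the free propagator with the running mass. The lowest-order graph thus bounds the full self-energy. A similar bound with $C_{xy}^2$ holds for any convex potential, any number of components and any background, homogeneous or not.

These inequalities give the radii $2m$ and $3m$ for the gradient expansion of the inverse propagator, and they bound its truncation error at every order. They also imply convergence for all higher vertices. A weaker result, obtained by another method, covers the non-convex $\varphi^4$ model in its whole symmetric phase.

Section II recalls earlier estimates. Section III states the basic inequality and Section IV proves it. The consequences for the evolution in the mass and in $\hbar$ are drawn in Sections V and VI, and Section VII is a summary. The appendices contain the Poincaré inequalities, the analytic properties of the Legendre transformation and the treatment of the double well.

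## II. Known estimates

The standard argument for the convergence of the gradient expansion is due to Balog et al. [2]. The regulator is compared with a mass, and the first singularity of the inverse propagator is placed at the two- or three-particle threshold. This suggests a radius of $4m^2$ or $9m^2$ in $p^2$, and it underlies the empirical error bars of ref. [3]. The argument assumes that there are no lower bound states and no zeros of the propagator. Morris [4] has recently shown that, for smooth momentum cutoffs, the series obtained after integrating the expansion over the loop momentum diverges. A resummation is therefore needed inside the loops.

The corresponding question in constructive field theory is the decay rate of $\Sigma$. Glimm and Jaffe [5] postulated such decay for the single-phase $\varphi^4$ model and derived its consequences. Improved decay of irreducible kernels was proved at weak coupling in two dimensions [6]. The lace expansion bounds a related kernel by three propagators at small coupling and high dimension [7]. For the Ising model, the Ornstein-Zernike theory [8] gives a rate strictly larger than the mass, by an unspecified amount.

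At arbitrary coupling one has the skeleton inequalities [9] and, for convex actions, the estimates of Brascamp and Lieb [10] and of Helffer and Sjöstrand [11]. These concern connected functions. We know of no earlier bound on the 1PI function by two or three propagators that holds at all couplings.

Our proof borrows two tools. One is the extension of a lattice field to the bonds by Brownian bridges [12]. The other is the improved Poincaré inequality of Cordero-Erausquin, Fradelizi and Maurey [13]. The new step is a monotone quantity that combines them.

## III. Evolution equation

Take a periodic $d$-dimensional lattice of side $L$ and unit spacing. The field is $\varphi_x\in\mathbb R^N$ and the action is

$$S_\lambda[\varphi]=\frac12\sum_{\langle xy\rangle}|\varphi_x-\varphi_y|^2+\sum_x\Big[\frac\lambda2|\varphi_x|^2+U_B(\varphi_x)\Big].\tag{1}$$

Potentials and observables are smooth, with polynomially bounded derivatives. Except in Theorem 4 we assume

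$$\frac\lambda2|\varphi|^2+U_B(\varphi)=\frac{m^2}2|\varphi|^2+V(\varphi),\qquad m>0,\quad V\text{ convex}.\tag{2}$$

For convex $U_B$ this covers the whole evolution, with $m^2=\lambda$. If $U_B''\ge-\mu_0^2$, it covers $\lambda>\mu_0^2$. We put $K=-\Delta+m^2$ and $C=K^{-1}$.

Let $W[j]=\ln\int d\varphi\,e^{-S_\lambda+j\cdot\varphi}$, and let $\Gamma[\phi]=j\cdot\phi-W[j]$ be its Legendre transform. Averages and $L^2$ norms $\|\cdot\|$ refer to the measure with the source for which $\langle\varphi\rangle=\phi$. With $G=W^{(2)}=(\Gamma^{(2)})^{-1}$, the functional Callan-Symanzik equation of ref. [1] is

$$\partial_\lambda\Big(\Gamma-\frac\lambda2\,\phi\cdot\phi\Big)=\frac12\,\mathrm{Tr}\,\big(\Gamma^{(2)}\big)^{-1}.\tag{3}$$

The Brascamp-Lieb inequality [10] gives $G\le C\le m^{-2}$ as matrices, for every source.

For an observable $A$, let $A^\perp$ be its component orthogonal to all affine functions of the field. The 1PI correlation is

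$$\langle A;B\rangle_{\rm 1PI}=\langle A^\perp B^\perp\rangle=\langle A;B\rangle-\langle A;\varphi\rangle\cdot G^{-1}\cdot\langle\varphi;B\rangle .\tag{4}$$

Set $E_x=\partial S_\lambda/\partial\varphi_x-j_x$. Integration by parts gives $\langle E_x\rangle=0$, $\langle E_x\varphi_y\rangle=\delta_{xy}$ and $\langle E_xE_y\rangle=\langle S^{(2)}_{xy}\rangle$. Since $E_x^\perp=V'(\varphi_x)^\perp$, eq. (4) yields

$$\Gamma^{(2)}_{xy}=K_{xy}+\delta_{xy}\langle V''(\varphi_x)\rangle-\Sigma_{xy},\qquad \Sigma_{xy}=\langle V'(\varphi_x);V'(\varphi_y)\rangle_{\rm 1PI}.\tag{5}$$

The matrix $\Sigma$ is positive semidefinite. It contains all the non-locality generated by the evolution of $\Gamma^{(2)}$.

**Theorem 1.** *Assume (2). For all sites $x,y$ and all functions $A,B$ on $\mathbb R^N$,*

$$\big|\langle A(\varphi_x);B(\varphi_y)\rangle_{\rm 1PI}\big|\le\frac1{k!}\,\|\nabla^kA(\varphi_x)\|\,\|\nabla^kB(\varphi_y)\|\;C_{xy}^k .\tag{6}$$

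*This holds with $k=2$ in every background. It holds with $k=3$ if $V$ is even, $\phi=0$, and $A,B$ are odd.*

Tensors are measured in the Hilbert-Schmidt norm. For one component, (6) gives

$$|\Sigma_{xy}|\le\frac1{k!}\,\|V^{(k+1)}(\varphi_x)\|\,\|V^{(k+1)}(\varphi_y)\|\;C^k_{xy}.\tag{7}$$

For $V=g\varphi^4/4!$ we have $\langle\varphi_x^2\rangle\le\phi_x^2+C_{xx}$. In a constant background this makes the bounds fully explicit:

$$|\Sigma_{xy}|\le\frac{g^2}2\big(\phi^2+C_{xx}\big)C_{xy}^2,\qquad\quad |\Sigma_{xy}|_{\phi=0}\le\frac{g^2}6\,C^3_{xy}.\tag{8}$$

Neither the powers nor the constants can be improved. At fixed $L$ and $g\to0$, Wick's theorem gives

$$\Sigma_{xy}/g^2\to\tfrac12\phi^2C_{xy}^2+\tfrac16C_{xy}^3 .$$

The second bound in (8) is attained in this limit, and the first is approached for large $\phi$.

## IV. Irreducible correlations

We now prove Theorem 1. The argument applies to any finite connected graph. It uses the following fact, derived in Appendix A.

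**Lemma.** *Consider a smooth probability density $e^{-H}$ on $\mathbb R^n$ with $H''\ge1$, and let $w$ be orthogonal to the affine functions. Then for every $u$,*

$$|\langle uw\rangle|\le k^{-1/2}\|\nabla u\|\,\|w\|,\qquad\text{and hence}\qquad|\langle uw\rangle|\le k^{-1}\|\nabla u\|\,\|\nabla w\|,\tag{9}$$

*with $k=2$. If $H$ is even and $w$ is odd, one may take $k=3$.*

Let $\tilde A$ be $A(\varphi_x)$ minus its projection on the affine functions of $\varphi_x$ alone, and define $\tilde B$ likewise. Appendix A also shows that

$$\|\tilde A\|^2\le\frac{C_{xx}^k}{k!}\,\|\nabla^kA\|^2.\tag{10}$$

It therefore suffices to prove

$$|\langle A;B\rangle_{\rm 1PI}|\le r^k\,\|\tilde A\|\,\|\tilde B\|,\qquad r=\frac{C_{xy}}{\sqrt{C_{xx}C_{yy}}}.\tag{11}$$

For a Gaussian measure this follows from the Hermite expansion, as in Gebelein's inequality [14]. For $x=y$ it is the Schwarz inequality. For $x\ne y$ we move a cut through the lattice from $x$ to $y$.

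*The cut.* The functions $h_z=C_{zy}$ and $\bar h_z=C_{zx}$ are positive and satisfy $Kh\ge0$ and $K\bar h\ge0$. Define the level

$$\psi=\ln(h/\bar h),\qquad\text{so that}\qquad\psi_y-\psi_x=-2\ln r>0.$$

Consider a bond $e=(a,b)$ with $\psi_a<\psi_b$, parametrized by $0\le\theta\le1$. Interpolate $h$ and $\bar h$ linearly along it. The level then increases strictly, with slope

$$\psi_e'(\theta)=\frac{h_b-h_a}{h(\theta)}-\frac{\bar h_b-\bar h_a}{\bar h(\theta)}=\frac{h_b\bar h_a-h_a\bar h_b}{h(\theta)\bar h(\theta)}>0.\tag{12}$$

Extend the field to each such bond by $(1-\theta)\varphi_a+\theta\varphi_b+\beta_e(\theta)$, where the $\beta_e$ are independent standard Brownian bridges. This does not change the distribution of the site variables.

Let $s\in(\psi_x,\psi_y)$ differ from the levels of all sites. The set $\psi=s$ consists of points $\theta_e(s)$ on certain bonds, moving with velocity $\dot\theta_e=1/\psi'_e$. Call the field at these points $X=(X_e)$. The joint weight of $(\varphi,X)$ is obtained by replacing, on each cut bond,

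$$e^{-|\varphi_a-\varphi_b|^2/2}\ \longrightarrow\ q_{\theta_e}(X_e-\varphi_a)\,q_{1-\theta_e}(\varphi_b-X_e),\tag{13}$$

where $q_t$ is the heat kernel of variance $t$. The two sides of the cut are thus independent at given $X$. The density of $X$ is proportional to $Z_-(s,X)Z_+(s,X)$, where $Z_-$ and $Z_+$ are the integrals over the sites below and above the cut.

*Convexity on the cut.* For positive numbers $h_1,h_2$,

$$|\varphi_1-\varphi_2|^2\ge(h_1-h_2)\Big(\frac{|\varphi_1|^2}{h_1}-\frac{|\varphi_2|^2}{h_2}\Big).$$

Apply this with $h$ to all bonds and pieces of bonds below the cut, and with $\bar h$ to those above it. The interpolation is linear, so a piece contributes to its site exactly what the full bond would.

After adding the mass term, the coefficient of $|\varphi_z|^2$ is $(Kh)_z/h_z$ below the cut and $(K\bar h)_z/\bar h_z$ above it. Both are non-negative. The coefficient of $|X_e|^2$ is (12). Hence the quadratic part of the joint action is at least $\frac12\sum_e\psi_e'|X_e|^2$.

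The joint action therefore stays convex when this expression is subtracted. By Prékopa's theorem, marginals of log-concave functions are log-concave [15]. So the density of $X$ satisfies $H''\ge1$ in the variables $X_e/\sqrt{\dot\theta_e}$. In the rest of this section, $\nabla$ and $\Delta_s=\sum_e\dot\theta_e\partial_{X_e}^2$ refer to these variables.

*A monotone quantity.* Put $F=A(\varphi_x)^\perp$. For every real $s$, let $\mathbb E^-_s$ and $\mathbb E^+_s$ be the conditional expectations given the extended field on $\{\psi\le s\}$ and on $\{\psi\ge s\}$. Define

$$P(s)=\|\mathbb E_s^+F\|^2+\|F-\mathbb E_s^-F\|^2 .\tag{14}$$

Both terms are non-increasing in $s$.

Write $\tilde A=F+\ell$, with $\ell$ affine and hence orthogonal to $F$. At $s=\psi_x$ we have $\mathbb E_s^-\tilde A=\tilde A$, so the second term of (14) is at most $\|\ell\|^2$. At $s=\psi_y$ we have $\mathbb E_s^+\tilde B=\tilde B$. Since $\langle A;B\rangle_{\rm 1PI}=\langle F\tilde B\rangle$, it follows that

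$$P(\psi_x)\le\|F\|^2+\|\ell\|^2=\|\tilde A\|^2,\qquad |\langle A;B\rangle_{\rm 1PI}|^2\le P(\psi_y)\,\|\tilde B\|^2.\tag{15}$$

*Its evolution.* Let $s$ again lie between site levels in $(\psi_x,\psi_y)$. Split $F=F_-+F_+$, where $F_-$ depends on the sites below the cut and $F_+$ is linear in those above. Let $f_\pm(s,X)$ be the conditional expectation of $F_\pm$ given $X$.

Conditional independence gives

$$\mathbb E_s^+F=f_-+F_+,\qquad \mathbb E_s^-F=F_-+f_+,\qquad\langle F_-F_+\rangle=\langle f_-F_+\rangle=\langle f_-f_+\rangle .$$

Therefore $P=\|f_-\|^2-\|f_+\|^2+2\langle FF_+\rangle$. The last term vanishes because $F_+$ is linear, and we obtain

$$P=\|f_-\|^2-\|f_+\|^2=\langle uw\rangle,\qquad u=f_--f_+,\quad w=f_-+f_+ .\tag{16}$$

By (13), both $Z_-$ and $Z_-f_-$ are annihilated by $\partial_s-\frac12\Delta_s$. Consequently

$$\big(\partial_s-\tfrac12\Delta_s\big)\big(Z_-f_-^2\big)=-Z_-|\nabla f_-|^2 .$$

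Integrate this against $Z_+$, which solves the adjoint equation. No boundary terms appear: the density has Gaussian tails, while $f_\pm$, $\ln Z_\pm$ and their derivatives grow at most polynomially. The result is $\partial_s\|f_-\|^2=-\|\nabla f_-\|^2$. In the same way, $\partial_s\|f_+\|^2=+\|\nabla f_+\|^2$. Thus

$$\partial_sP=-\tfrac12\big(\|\nabla u\|^2+\|\nabla w\|^2\big).\tag{17}$$

Each $X_e$ is a linear function of the site variables plus independent noise of zero mean. So $F$ is orthogonal to the affine functions of $X$, and so is its conditional expectation $w$. In the symmetric case $w$ is odd and the density of $X$ is even. The Lemma applies and gives

$$P\le\frac1k\|\nabla u\|\,\|\nabla w\|\le-\frac1k\,\partial_sP .$$

Hence $e^{ks}P(s)$ does not increase between site levels. It cannot jump upward at these levels, because $P$ is monotone. We conclude that $P(\psi_y)\le r^{2k}P(\psi_x)$. Together with (15) this is (11), and Theorem 1 is proved. ∎

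## V. Mass dependence

We take $N=1$ to simplify the notation. Define $\bar m$ by $2\cosh\bar m-2=m^2$, so that $\bar m=m+O(m^3)$, and let $\hat p^2=\sum_\mu(2-2\cos p_\mu)$.

For real $p$ and $a$, the shift $p\to p+ia$ gives $\mathrm{Re}\,\hat p^2\ge-(2\cosh|a|-2)$. Hence $C_{xy}$ decays at every rate below $\bar m$ in the Euclidean distance. By the method of images this is uniform in $L$.

In a constant background, infinite volume means the limit along any sequence of even $L$ for which the local averages and kernels converge. The uniform bounds below ensure that such sequences exist. The gradient expansion of a vertex is the expansion of

$$\Gamma^{(n)}(p_2,\dots,p_n)=\sum_{x_2,\dots,x_n}\Gamma^{(n)}_{0,x_2,\dots,x_n}\,e^{i\sum_l p_l\cdot x_l}\tag{18}$$

in homogeneous polynomials of the momenta.

**Theorem 2.** *Assume (2), $|\phi_x|\le R$ and $0<\gamma<2\bar m$. There is a constant $c$, independent of $L$ and of $n\ge2$, such that*

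$$|\Gamma^{(n)}_{x_1,\dots,x_n}|\le n!\,c^n\,e^{-\gamma D},\qquad D=\max_{i,l}|x_i-x_l| .\tag{19}$$

*In a constant background and infinite volume, the gradient expansion of $\Gamma^{(n)}$ converges absolutely for*

$$Q=|p_2|+\dots+|p_n|<2\bar m .$$

*For even $V$ and $\phi=0$, the expansion of $\Gamma^{(2)}$ converges for $|p|<3\bar m$.*

The case $n=2$ of (19) follows from (5) and (7). Appendix B transfers it to the field derivatives of $\Gamma^{(2)}$.

For the convergence, note that $|\sum_l p_l\cdot x_l|\le QD$ and that the number of configurations of diameter at most $D$ grows polynomially. The expanded series is therefore dominated by the convergent sum $\sum|\Gamma^{(n)}|e^{QD}$. The last statement uses (7) with $k=3$. The weak coupling limit after (8) shows that the rates $2\bar m$ and $3\bar m$ cannot be increased in any bound on $\Sigma/g^2$ that is uniform in $g$ and $L$. ∎

The truncation error can be given explicitly. In a constant background write $\Sigma(p)=\sum_x\Sigma_{0x}\cos(p\cdot x)$ and

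$$B_k(p)=\sum_xC_{0x}^k\cos(p\cdot x),\qquad c_k=\frac{1}{k!}\big\langle (V^{(k+1)})^2\big\rangle .$$

Let $\mathcal R_l$ denote the remainder of the Taylor series after the order $2l$.

**Theorem 3.** *With $k$ as in Theorem 1, for every $l\ge0$ and every real $p$,*

$$|\mathcal R_l\Sigma(p)|\le c_k\,|\mathcal R_lB_k(p)| .\tag{20}$$

Indeed, $\mathcal R_l\cos t$ has the sign $(-1)^{l+1}$ for all real $t$, so (7) can be summed term by term. ∎

The error at any order is thus bounded by the error of the lowest graph. The same reasoning applies to the coefficients. The wave function renormalization $Z=1+\frac1{2d}\sum_x x^2\,\Sigma_{0x}$ obeys

$$|Z-1|\le\frac{\langle (V''')^2\rangle}{4d}\sum_xx^2C_{0x}^2 .\tag{21}$$

For $d=4$ and $m\to0$,

$$\sum_xx^2C_{0x}^2\simeq\int\frac{d^4p}{(2\pi)^4}\frac{4p^2}{(p^2+m^2)^4}=\frac1{12\pi^2m^2}.$$

The right-hand side of (21) then becomes $\langle(V''')^2\rangle/(192\pi^2m^2)$. This has the form of the one-loop result of ref. [1], which is now a bound at all couplings.

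The loop momentum in (3) leaves the domain $Q<2\bar m$. It can be reached by a conformal mapping, a device familiar from Feynman integrals [16]. Fix real momenta and $\gamma<2\bar m$. By (19), $\Gamma^{(n)}(tp_2,\dots,tp_n)$ is holomorphic in the strip $|\mathrm{Im}\,t|<\gamma/Q$, and bounded there by $M_n=\sum|\Gamma^{(n)}|e^{\gamma D}$.

The variable $\zeta=\tanh(\pi Qt/4\gamma)$ maps this strip onto the unit disc. The coefficient of $\zeta^l$ is at most $M_n$ in modulus, and it is a linear combination of gradient terms of order at most $l$. Truncating after $\zeta^l$ and setting $t=1$ leaves an error of at most

$$\frac{M_n\,\zeta_1^{\,l+1}}{1-\zeta_1},\qquad\zeta_1=\tanh\frac{\pi Q}{4\gamma}<1 .\tag{22}$$

This tends to zero geometrically and uniformly on the Brillouin zone.

Each field derivative of the right-hand side of (3) is a finite sum of one-loop integrals of vertices and factors $1/\Gamma^{(2)}$, with $\Gamma^{(2)}\ge m^2$. The resummed gradient expansion of the exact vertices may therefore be inserted in all these integrals, and it converges to their exact values.

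It remains to consider the part of the evolution where (2) fails. Let

$$U_B=\frac{g_2}2\varphi^2+\frac g{4!}\varphi^4,\qquad g>0,$$

with $g_2$ of either sign, and let $G^0$ be the propagator at zero source. Define the physical mass $m_{\rm ph}$ as the supremum of the rates $\mu$ for which $G^0_{xy}\le c\,e^{-\mu|x-y|_\infty}$ uniformly in $L$. By Simon's inequality [17], $m_{\rm ph}>0$ whenever the susceptibility is bounded uniformly in $L$, that is, throughout the symmetric phase.

**Theorem 4.** *Suppose $m_{\rm ph}>0$. In every constant background and infinite volume, the gradient expansion of each $\Gamma^{(n)}$ converges for*

$$|p_2|_1+\dots+|p_n|_1<m_{\rm ph}.$$

The proof is given in Appendix C. The radius is at least the inverse correlation length, however close the model is to the critical point.

## VI. $\hbar$ dependence

The second evolution equation of ref. [1] suppresses the fluctuations by the bare action itself, so that the weight is $e^{-S_B/\hbar}$. Let $S_B$ have the form (1), (2), and normalize $\Gamma$ so that it tends to $S_B$ as $\hbar\to0$.

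The substitution $\varphi\to\sqrt\hbar\,\varphi$ leaves $K$ unchanged and replaces $V(\varphi)$ by the convex function $V(\sqrt\hbar\,\varphi)/\hbar$. In the original variables, (7) becomes

$$|\Sigma_{xy}|\le\frac{\hbar^{k-1}}{k!}\,\|V^{(k+1)}(\varphi_x)\|\,\|V^{(k+1)}(\varphi_y)\|\;C_{xy}^k\qquad\text{for all }\hbar>0 .\tag{23}$$

In the symmetric $\varphi^4$ vacuum, the resummed self-energy never exceeds its two-loop term $\hbar^2g^2C_{xy}^3/6$. Theorems 2 and 3 hold along this entire evolution, with radii independent of $\hbar$.

## VII. Summary

A cutoff on the amplitude of the fluctuations bounds the range of the effective action. For convex potentials this range is at most $1/(2\bar m)$, and at most $1/(3\bar m)$ for the self-energy of the symmetric vacuum. The bounds are given by the lowest graphs, hold at any coupling and are saturated at weak coupling. They control the gradient expansion of every vertex and, after a conformal mapping, of the loop integrals in the evolution equation.

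The results have three limitations.

- The radii $2\bar m$ and $3\bar m$ refer to the cutoff mass and require convexity. This excludes the critical region and the negative mass counterterm of the continuum $\varphi^4$ model. There we obtain only $m_{\rm ph}$, and the postulate of ref. [5], which involves the physical mass, is not proved.
- The theorems concern the expansion of the exact solution. We do not show that the solutions of successively truncated, closed evolution equations converge to it.
- Gauge fields are not treated.

## Appendix A: Poincaré inequalities

The operator $\mathcal L=-\Delta+\nabla H\cdot\nabla$ is self-adjoint in $L^2(e^{-H})$. Since $H''\ge1$, the Poincaré inequality $\mathrm{Var}\,a\le\|\nabla a\|^2$ holds [10].

Following ref. [13], put $v=\mathcal L^{-1}w$. Then

$$\langle uw\rangle=\langle\nabla u\cdot\nabla v\rangle,\qquad\langle\partial_iv\rangle=\langle X_iw\rangle=0 .$$

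Bochner's formula gives

$$\|w\|^2=\|\mathcal Lv\|^2\ge\|\nabla^2v\|^2+\|\nabla v\|^2 .$$

This inequality extends from smooth functions of compact support, which form a core, to the domain of $\mathcal L$. The Poincaré inequality for each $\partial_iv$ yields $\|w\|^2\ge2\|\nabla v\|^2$. This proves the first part of (9) for $k=2$. The second part follows by using the first once more with $u=w$.

Now let $H$ be even. An even function $a$ of zero mean is orthogonal to the affine functions, so the case just proved gives

$$\mathrm{Var}\,a\le\tfrac12\|\nabla a\|^2 .\tag{A1}$$

If $w$ is odd, then $v$ is odd and $\partial_iv$ is even. Using (A1) in Bochner's formula gives $\|w\|^2\ge3\|\nabla v\|^2$, which is the case $k=3$.

To prove (10), note that $\varphi\cdot K\varphi\ge|\varphi_x|^2/C_{xx}$ by the Schwarz inequality. By Prékopa's theorem, the density of $\varphi_x/\sqrt{C_{xx}}$ has $H''\ge1$. In this variable apply (9) with $w=\tilde A$ and $u=A-\langle\nabla A\rangle\cdot\varphi_x$. Since $\langle uw\rangle=\|\tilde A\|^2$, we find

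$$\|\tilde A\|^2\le\frac1k\sum_i\mathrm{Var}\,\partial_iA .$$

For $k=2$ the sum is at most $\|\nabla^2A\|^2$. For $k=3$ it is at most $\frac12\|\nabla^2A\|^2$ by (A1). In that case $\nabla^2A$ is odd and has zero mean, so $\|\nabla^2A\|^2\le\|\nabla^3A\|^2$. Undoing the rescaling gives (10).

## Appendix B: Legendre transformation

Here $|\cdot|$ is the Euclidean norm on the whole lattice, and no constant depends on $L$. Suppose that $W^{(2)}\le\chi$ for all real sources. Under (2) this holds with $\chi=m^{-2}$. Then the entire function $\Omega(z)=\langle e^{z\cdot(\varphi-\phi)}\rangle$ satisfies

$$|\Omega(z)|\le e^{\chi|z|^2/2},\qquad\Omega(0)=1.$$

This bounds all moments of $\varphi_x$ in terms of $\chi$ and $R$. Hence the norms in (7) are bounded. Since $\Sigma\ge0$, eq. (5) also gives $G^{-1}\le M$ for some constant $M$.

The Schwarz lemma on complex lines gives $|\Omega-1|\le\frac12$ for $|z|\le1/(6\sqrt\chi)$. So $\omega=\ln\Omega$ is holomorphic and bounded on this ball. By Cauchy's estimates, its second and third derivatives are bounded multilinear forms on the ball of half the radius.

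Consequently there is a $\delta_1>0$ such that $\|\omega''(z)-G\|\le1/(2M)$ for $|z|\le\delta_1$. For $|\xi|<\delta=\min\{1,\delta_1/(2M)\}$, the map

$$z\mapsto z-G^{-1}\big(\nabla\omega(z)-\xi\big)$$

is a contraction of this ball. Its fixed point $z(\xi)$ is holomorphic. For real $\xi$ it is the change of the source that shifts the background by $\xi$. Thus

$$\Gamma^{(2)}[\phi+\xi]=\omega''(z(\xi))^{-1}$$

extends holomorphically to $|\xi|<\delta$, with operator norm at most $2M$.

Next, let $f$ be holomorphic for $|\xi|<\delta$. Suppose that $|f|\le M'$ everywhere and $|f|\le M'\eta$ at real points, where $\eta\le1$. Restrict $f$ to $\xi=te$, with $e$ a real unit vector. In either half of the disc $|t|<\delta$, the harmonic measure of the circular arc is at most $(4/\pi)\arctan(|t|/\delta)$. For $0<\epsilon<1$ and $|t|\le\epsilon\delta/2$ this is less than $\epsilon$.

The two-constants theorem gives $|f|\le M'\eta^{1-\epsilon}$ on that smaller disc. Cauchy's estimate and polarization then yield

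$$|\partial_{\xi_{y_1}}\cdots\partial_{\xi_{y_l}}f(0)|\le M'\,l!\,\Big(\frac{6}{\epsilon\delta}\Big)^l\eta^{1-\epsilon}.\tag{B1}$$

To obtain (19), use the symmetry of $\Gamma^{(n)}$ to label the points so that $|x_1-x_2|=D$, and take $f(\xi)=\Gamma^{(2)}_{x_1x_2}[\phi+\xi]$. Theorem 1 holds in every real background. It therefore provides $\eta=e^{-\gamma'D}$ for any $\gamma'<2\bar m$. Choose $\gamma'>\gamma$ and $\epsilon=1-\gamma/\gamma'$. Then (B1) with $l=n-2$ is (19).

## Appendix C: The double well

We use the inequality of Ding, Song and Sun [18], in the form given for the ferromagnetic $\varphi^4$ model in ref. [19]. For every real source,

$$0\le W^{(2)}_{xy}[j]\le G^0_{xy}.$$

It implies $W^{(2)}\le\chi=\sup_L\sum_yG^0_{xy}$, so the estimates of Appendix B on $\omega$ apply. Eq. (5) does not require convexity, and it again gives $G^{-1}\le M$.

Apply (B1) to $f(z)=W^{(2)}_{x_1x_2}[j+z]$. For every $\mu<m_{\rm ph}$ this gives

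$$|W^{(n)}_{x_1,\dots,x_n}|\le c_n\,e^{-\mu\max|x_i-x_l|_\infty}.$$

In a constant background and infinite volume, $W^{(n)}(p_2,\dots,p_n)$ is therefore holomorphic for $\sum_l|p_l|_1<m_{\rm ph}$.

We must also exclude zeros of the propagator. The source is constant, so the model is reflection positive in planes through the sites and between them. This gives the spectral representation [20]

$$G(q,p_\perp)=\int d\nu_{p_\perp}(\tau)\,\frac{1-\tau^2}{1-2\tau\cos q+\tau^2}$$

for real $p_\perp$, where $q$ is the momentum along any one axis and $\nu$ is a positive measure on $[0,1]$. The decay of $G$ confines $\nu$ to $[0,e^{-\mu}]$. Its total mass is the average of $G$ over real $q$, which is at least $1/M$.

For $|\mathrm{Im}\,q|\le b<\mu$, the denominator has real part at least $(1-e^{b-\mu})^2$ and modulus at most $4$. So $\mathrm{Re}\,G$ is bounded below by a positive constant in this strip, uniformly in $p_\perp$. Shifting the contour along each axis gives $|\Gamma^{(2)}_{0x}|\le c\,e^{-b|x|_\infty}$. Hence $\Gamma^{(2)}(p)$ is holomorphic for $|p|_1<m_{\rm ph}$.

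Finally, repeated differentiation of $\Gamma^{(2)}=(W^{(2)})^{-1}$ expresses $\Gamma^{(n)}$ as a finite sum of trees. Their vertices are the $W^{(l)}$ with $l\ge3$, and all their lines carry $\Gamma^{(2)}$. This identity passes to infinite volume because $G(p)\ge1/M$ at real momenta.

Root each tree at the first leg. At every vertex, the momenta arriving from the branches are sums over disjoint subsets of $p_2,\dots,p_n$. Each factor is therefore holomorphic for $\sum_{l\ge2}|p_l|_1<m_{\rm ph}$, and the Taylor series converges in this domain. This proves Theorem 4. ∎
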